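# Maximal energy of unicyclic and bicyclic graphs: a proof of the Gutman–Vidović conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huo, Li and Shi proved that for $n\ge16$ the unicyclic graph of maximal energy is a path with a hexagon at one end. We extend this theorem to cyclomatic number two. For $n=14$ and every $n\ge 16$, the unique connected bicyclic graph of maximal energy is a path with a hexagon at each end, as Gutman and Vidović conjectured in 2001. We also determine the maximiser for the exceptional order $n=15$. No computer search is used.

## 1. Introduction

The energy $E(G)$ of a simple graph is the sum of the absolute values of its adjacency eigenvalues. A connected graph of order $n$ is *unicyclic* if it has $n$ edges and *bicyclic* if it has $n+1$ edges.

Let $P_n^a$ be the graph of order $n$ formed by a cycle $C_a$ and a pendant path. Let $P_n^{a,b}$ consist of $C_a$ and $C_b$ joined by a path with $d=n+1-a-b\ge0$ edges. When $d=0$ the two cycles share a vertex.

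### Previous results

Huo, Li and Shi [8], and independently Andriantiana and Wagner [2], proved that $P_n^6$ has maximal energy among unicyclic graphs of order $n\ge16$. Wagner [13] proved that $E(G)\le 4n/\pi+c_k$ for graphs of cyclomatic number $k$, without determining the extremal graphs.

Gutman and Vidović [4] conjectured that $P_n^{6,6}$ has maximal energy among bicyclic molecular graphs for $n=14$ and $n\ge16$. For bipartite graphs the following is known, and we use it.

**Theorem A.**

1. ([5], with [1] or [7].) For $n\ge16$, $P_n^6$ is the unique bipartite unicyclic graph of order $n$ with maximal energy.
2. (Li and Zhang [12]; Huo, Ji, Li and Shi [6]; see also [11, Theorem 1.5].) For $n\ge12$, $P_n^{6,6}$ is the unique bipartite bicyclic graph of order $n$ with maximal energy.

The non-bipartite case is recorded as open in [6, 11]. Ji and Li [9] treated graphs with exactly two cycles, one even and one odd; we do not use their work. I know of no earlier proof for graphs with two odd cycles, which include all non-bipartite graphs whose cycles share an edge.

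### Results

**Theorem 1.**

1. For $n\ge16$, the unique unicyclic graph of order $n$ with maximal energy is $P_n^6$.
2. For $n=14$ and all $n\ge16$, the unique bicyclic graph of order $n$ with maximal energy is $P_n^{6,6}$.
3. The unique bicyclic graph of order $15$ with maximal energy is $P_{15}^{6,3}$.

Part 1 is the theorem of [8], for which our method gives a short proof. **Parts 2 and 3 are new.** Part 2 proves the Gutman–Vidović conjecture with no restriction on degrees. It follows from a new uniform bound.

**Theorem 2.** If $n=14$ or $n\ge16$, every non-bipartite bicyclic graph $G$ of order $n$ satisfies
$$E(G)<\frac{4n}{\pi}+0.8457<\frac{4n}{\pi}+0.846<E(P_n^{6,6}).$$
If moreover $n$ is even, then $E(G)<E(P_n^{6,6})-0.11$.

The proof has two main ideas. First, after a suitable normalisation, the leaf recurrence for the characteristic polynomial is a convex combination. This gives a maximum principle that removes all pendant trees. Second, our bound for the remaining graphs is convex in the cycle and path lengths, which reduces an infinite family to three extreme points.

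The normalisation is closely related to the substitutions in [2, 8, 13]. Our $q$ is $1/Z_1$ in the notation of [8]. The standard facts used below (Coulson's integral, Sachs' theorem and the deletion formulas) can be found in [10].

## 2. Preliminaries

### The normalised Coulson integral

Throughout, $0<q<1$, $t=q^2$ and $z=iq$. For a graph $G$ of order $n$ with adjacency matrix $\mathbf A_G$, put
$$D(G)=\det\big((1-t)I-z\mathbf A_G\big),\qquad F(G)=|D(G)|,\qquad \varepsilon(G)=E(G)-\frac{4n}\pi .$$
The graph with no vertices has $D=1$. Define
$$\Lambda[f]=\frac2\pi\int_0^1 f\,(1+q^{-2})\,dq,\qquad J[f]=\Lambda[\log f].$$
Both functionals are monotone, and $J[fg]=J[f]+J[g]$. For $r\ge1$,
$$\Lambda[t^r]=\frac{8r}{\pi(4r^2-1)}.$$

Integration by parts gives $J[f]=\frac2\pi\int_0^1(q^{-1}-q)\,\frac{f'(q)}{f(q)}\,dq$ for the functions below. Euler's integrals for the cosecant and cotangent then give
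$$j_r:=J[1+t^r]=2\csc\frac{\pi}{2r}-\frac{4r}\pi,\qquad j_r^-:=J[1-t^r]=2\cot\frac{\pi}{2r}-\frac{4r}\pi .$$
Similarly, $J[1+ct]=\frac4\pi\big((\sqrt c+1/\sqrt c)\arctan\sqrt c-1\big)$ for $c>0$. Taking $c=(3\pm\sqrt5)/2$, we obtain
$$J[K]=2\sqrt5-4,\qquad\text{where } K:=\frac{1+3t+t^2}{(1+t)^2}=1+\frac t{(1+t)^2}.$$

We need the following values, rounded to six decimals.

| $j_1$ | $j_3$ | $j_{9/2}$ | $j_6$ | $j_9$ | $j_{16}$ | $j_{17}$ | $j_9^-$ | $j_{13}^-$ |
|---|---|---|---|---|---|---|---|---|
| .726760 | .180281 | .118031 | .087969 | .058385 | .032762 | .030831 | −.116592 | −.080632 |

Put $x=q^{-1}-q$. An eigenvalue $\lambda$ contributes the factor $(1-t)\sqrt{1+\lambda^2/x^2}$ to $F(G)$. Since $\int_0^\infty\log(1+\lambda^2/x^2)\,dx=\pi|\lambda|$ and $j_1^-=-4/\pi$, we get Coulson's formula in the form
$$\varepsilon(G)=J[F(G)].\tag{1}$$

### Matchings and leaves

Let $m_k(G)$ be the number of $k$-edge matchings of $G$, and let
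$$M(G)=\sum_k m_k(G)\,t^k(1-t)^{n-2k}.$$
If $\ell$ is a leaf with neighbour $\ell'$, then
$$D(G)=(1-t)D(G-\ell)+tD(G-\ell-\ell'),\tag{2}$$
and the same identity holds for $M$. An isolated vertex contributes a factor $1-t$. For paths,
$$p_k:=D(P_k)=M(P_k)=\frac{1-(-t)^{k+1}}{1+t},\qquad p_{-1}=0.$$

Suppose $G$ has exactly two cycles $C,C'$, of lengths $a,b$. For $v=\pm z^a$ and $w=\pm z^b$ put
$$D_{v,w}(G)=M(G)+2vM(G-C)+2wM(G-C')+4vwM(G-C-C').\tag{3}$$
Deleting a cycle means deleting its vertices, and the last term is omitted if the cycles meet. By Sachs' theorem, $D(G)=D_{v,w}(G)$ for $v=-z^a$, $w=-z^b$. The other choices of sign give the determinants obtained by negating one edge of $C$, of $C'$, or of each. The analogous statements hold for graphs with one cycle.

### Explicit formulas

Write
$$A(v)=1+2t+v,\qquad B(v)=t+(2+t)v .$$
For $v=-z^a$ we have $D(C_a)=(1+v)^2$ and $p_{a-1}=(1-v^2)/(1+t)$. The recurrence (2) has basic solutions $1$ and $(-t)^d$. Matching these two initial values at $d=1$ and $d=0$ gives
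$$D(P_n^a)=T_d(v):=\frac{(1+v)\big(A(v)-(-t)^dB(v)\big)}{(1+t)^2},\qquad d=n+1-a.\tag{4}$$
The same computation applies when an edge of the cycle is negated and $v=z^a$.

For all choices of sign, and with $d=n+1-a-b$,
$$D_{v,w}(P_n^{a,b})=U_d(v,w):=\frac{(1+v)(1+w)\big(A(v)A(w)-(-t)^dB(v)B(w)\big)}{(1+t)^3}.\tag{5}$$
Indeed, for $d\ge1$, expansion at a bridge gives $T_1(v)T_d(w)+tT_0(v)T_{d-1}(w)$. For $d=0$, expansion at the cut vertex gives $T_1(v)T_0(w)+T_0(v)T_1(w)-(1-t)T_0(v)T_0(w)$. Both expressions simplify to (5).

## 3. The graphs with hexagons

Put
$$A_0=A(t^3)=1+2t+t^3,\quad B_0=B(t^3)=t+2t^3+t^4,\quad \rho=\frac{B_0}{A_0},\quad \alpha=\frac{(1+t^3)A_0}{1+t}.$$
The identities
$$tA_0-B_0=2t^2(1-t),\qquad B_0-q^3A_0=q^2(1-q)(1-q^3)^2\tag{6}$$
show that $t^{3/2}\le\rho\le t$. By (1), (4) and (5),
$$\varepsilon(P_n^6)=J[\alpha]-j_1+J[1+(-1)^n\rho t^{n-5}],\tag{7}$$
$$\varepsilon(P_n^{6,6})=2J[\alpha]-j_1+J[1+(-1)^n\rho^2t^{n-11}].\tag{8}$$

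**Lemma 3.** Let $\tau=\varepsilon(P_{17}^{6,6})$.

1. $0.8460<\tau<0.8461$.
2. $\varepsilon(P_n^{6,6})\ge\tau$ for $n=14$ and $n\ge16$, while $\varepsilon(P_{15}^{6,6})<\tau$.
3. $0.8446<J[\alpha]<0.8463$.

*Proof.* The characteristic polynomials of $P_7^6$ and $P_8^6$ are
$$\phi_7=(x^2-1)(x^5-6x^3+7x),\qquad \phi_8=(x^2-1)(x^2-2)(x^4-5x^2+2).$$
Expanding at the central vertex, the characteristic polynomial of $P_{17}^{6,6}$ is
$$\phi_8(x\phi_8-2\phi_7)=\phi_8\cdot x(x^2-1)(x^2-3)(x^4-6x^2+6).$$
Hence
$$\varepsilon(P_8^6)=2\Big(1+\sqrt2+\sqrt{5+2\sqrt2}\Big)-\frac{32}\pi\approx0.238376,$$
$$\tau=2\Big(2+\sqrt2+\sqrt3+\sqrt{5+2\sqrt2}+\sqrt{6+2\sqrt6}\Big)-\frac{68}\pi\approx0.846042.$$
This proves part 1.

The last term of (8) is positive for even $n$. For odd $n$ it is negative and strictly increasing in $n$. This proves part 2.

Since $\rho^2\ge t^3$, equation (8) gives $\tau\le2J[\alpha]-j_1+j_9^-$. Thus $J[\alpha]>0.8446$.

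For the upper bound, use $\log s\ge1-1/s$, identity (6), and $A_0+t^3B_0\le4(1+t)$:
$$\log\frac{1+\rho t^3}{1+q^9}\ge\frac{t^3(B_0-q^3A_0)}{A_0+t^3B_0}\ge\frac{q^8(1-q)(1-q^3)^2}{4(1+t)}.$$
The value of $\Lambda$ on the right side is $\frac1{2\pi}\big(\frac1{56}-\frac2{110}+\frac1{182}\big)>0.00082$. So (7) with $n=8$ gives
$$J[\alpha]<\varepsilon(P_8^6)+j_1-j_{9/2}-0.00082<0.8463.\qquad\blacksquare$$

## 4. A maximum principle and a common envelope

Put
$$H=(1+t^3)^2,\qquad W=HK,\qquad N=(1+t)^3W=(1+t^3)^2\big((1+2t)^2+t^3\big).$$
Then $1\le H\le W$ and
$$J[W]=4+2\sqrt5-\frac{24}\pi<0.8327.\tag{9}$$

**Lemma 4.** For each $q$, we have $F(G)\le\max F(G')$, where $G'$ ranges over the induced subgraphs of $G$ with no vertex of degree $0$ or $1$, including the empty graph. In particular, $F(G)\le H$ if $G$ has at most one cycle.

*Proof.* By (2),
$$F(G)\le(1-t)F(G-\ell)+tF(G-\ell-\ell').\tag{10}$$
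The right side is a convex combination. Deleting an isolated vertex does not decrease $F$. The first claim follows by induction.

For the second claim, $F(C_a)=|1-z^a|^2$ equals $1+t^a$ for odd $a$ and $(1-t^2)^2$ for $a=4$. For even $a\ge6$ it is at most $(1+t^3)^2$. ∎

The *core* of a bicyclic graph is what remains after repeatedly deleting leaves. It is either some $P_m^{a,b}$ or a theta graph $\Theta(a,b,c)$. The latter consists of three internally disjoint paths with $a,b,c$ edges joining the same two vertices.

Call a bicyclic graph *mixed* if it has exactly two cycles, one odd and the other of even length at least $6$.

**Proposition 5.** Let $G$ be a non-bipartite bicyclic graph of order $n\ge9$ that is not mixed. Then $F(G)\le W$, and so $\varepsilon(G)<0.8327$.

*Proof.* There are three cases. In the first two, each cycle has $F\le H$, and so does the disjoint union of the two cycles. By Lemma 4 it then suffices to bound $F$ for the core, using (5). Write $y=-(-t)^d$, so that $y\in[-1,t]$.

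**Case 1: exactly two cycles, both odd.** Here $v,w$ are purely imaginary with modulus at most $q^3$, so $|1+v||1+w|\le1+t^3$. It suffices to prove
$$\frac{|A(v)A(w)+yB(v)B(w)|}{1+t}\le g:=(1+t^3)(1+3t+t^2).$$
The left side is convex in $y$, so we need only check $y=t$ and $y=-1$.

At $y=t$ it equals
$$\big|(1+3t+t^2)(1+vw)+(1+t+t^2)(v+w)\big|.$$
Since $1+vw$ is real and $v+w$ is imaginary, this is at most $(1+3t+t^2)|1+v||1+w|\le g$.

At $y=-1$ it equals $|1+3t-(3+t)vw+(1-t)(v+w)|$. Its square is at most $h^2+4t^3(1-t)^2$, where $h=1+3t+3t^3+t^4$. Now $g-h=t^2(1-t)^2+t^4+t^5$ and $g+h\ge4t$. Hence $g^2-h^2\ge4t^3(1-t)^2$, as required.

**Case 2: exactly two cycles, a quadrangle and an odd cycle.** Here $v=-t^2$, and $w$ is imaginary with $|w|^2\le t^3$. We have
$$t^2|A(w)|^2-|B(w)|^2=4(1+t)(t^3-|w|^2)\ge0.\tag{11}$$
Also $|B(v)|\le2t$ and $|1+w||A(w)|\le(1+2t)(1+t^3)$. So the core satisfies
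$$(1+t)^3F\le(1-t^2)(1+2t+t^2)(1+2t)(1+t^3)\le(1+2t)^2(1+t^3)\le N.$$

**Case 3: the core is $\Theta=\Theta(a,b,c)$.**

*Step 1: a formula for $D(\Theta)$.* Take the Schur complement onto the two branch vertices. A path with $k$ edges, with $u=z^k$, contributes the factor $p_{k-1}=(1-u^2)/(1+t)$. It adds $(t+u^2)/(1-u^2)$ to each diagonal entry and $-u(1+t)/(1-u^2)$ to each off-diagonal entry. This also holds for $k=1$. The resulting $2\times2$ matrix has eigenvalues
$$1-t+\sum_{u}\frac{t\pm u}{1\mp u},\qquad u=z^a,z^b,z^c.$$
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $z^a,z^b,z^c$. Clearing denominators gives
$$(1+t)^3D(\Theta)=(1+2t-e_2)^2-\big(te_1-(2+t)e_3\big)^2.$$

Since $\Theta$ is not bipartite, we may assume $a\le b$ and $a\equiv b\not\equiv c\pmod2$. Put $v=-z^{a+b}\in[-t^2,t^3]$ and $S=|z^a+z^b|^2$. The two expressions being squared are
$$A(v)-(z^a+z^b)z^c\qquad\text{and}\qquad t(z^a+z^b)+z^cB(v).$$
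In each, one summand is real and the other is imaginary. Therefore
$$(1+t)^3F(\Theta)\le R:=A(v)^2+S(t^2+t^c)+t^cB(v)^2 .$$

*Step 2: bounding $R$.* We have $0<A(v)\le A_0$ and $|B(v)|\le B_0$. Direct expansion gives
$$N=A_0^2+tB_0^2+4t^4(1+t).\tag{12}$$

If $a=b=2$, then $S=4t^2$ and
$$A_0^2-A(v)^2=t^2(1+t)(2+4t-t^2+t^3)\ge4t^3(1+t)\ge S(t^2+t^c).$$
So $R\le N$ in this case. Assume from now on that $(a,b)\ne(2,2)$.

Suppose $a,b$ are odd. Then $S\le t(1+t^2)^2$. Indeed, $S=t(1-t)^2$ for $(a,b)=(1,3)$, the triangle inequality applies for $a=1$ and $b\ge5$, and $S\le4t^3$ for $a\ge3$. As $c\ge2$,
$$R\le A(v)^2+2t^3(1+t^2)^2+t^2B_0^2.\tag{13}$$
If $a,b$ are even, the same argument gives $S\le t^2(1+t^2)^2$. As $c\ge1$,
$$R\le A(v)^2+t^3(1+t)(1+t^2)^2+tB_0^2.\tag{14}$$

The right side of (13) is at most that of (14), because $B_0\ge t(1+t^2)$. By (12), both are at most
$$N+t^3(1+t)\big((1+t^2)^2-4t\big)=N+t^3(1-t^2)(1-3t-t^2-t^3)\le N+t^3(1-t).$$
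Thus in all cases
$$F(\Theta)\le W+\delta,\qquad \delta:=\frac{t^3(1-t)}{(1+t)^3}.\tag{15}$$

*Step 3: the case $G=\Theta$.* Here $a+b+c\ge10$, so $a+b\ne6$ or $c\ge4$.

- If $a+b\neq6$, then $v\le t^5$. The estimate $A(v)^2\le A_0^2$ therefore has slack at least $2(t^3-t^5)$.
- If $c\ge4$, using $t^c\le t^4$ improves (13) by at least $t(t^2-t^4)$, and improves (14) by at least $t^2(t-t^4)$.

Each gain is at least $t^3(1-t)$. So $R\le N$ and $F(G)\le W$.

*Step 4: pendant trees.* We claim that every induced subgraph $G'$ of $G$ consisting of $\Theta$ and $k$ further vertices satisfies
$$F(G')\le H+p_k(W+\delta-H).\tag{16}$$
For $k=0$ this is (15). For $k\ge1$, some vertex outside $\Theta$ is a leaf or is isolated. Use induction, with (10) in the case of a leaf, and the recurrence $p_k=(1-t)p_{k-1}+tp_{k-2}$, whose terms are nonnegative. If the leaf's neighbour lies in $\Theta$, deleting it leaves at most one cycle, so that term is at most $H$ by Lemma 4. This proves (16).

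For $k\ge1$ we have $p_k\le p_2=1-t(1-t)$. Also $W-H\ge t/(1+t)^2$. So if $G\ne\Theta$, then (16) gives
$$F(G)\le W+\delta-(1-p_k)(W-H)\le W+\delta-\frac{t^2(1-t)}{(1+t)^2}\le W.\qquad\blacksquare$$

## 5. Mixed graphs

### Removing pendant trees

The first two parts of the next lemma are standard (compare [3, 5]).

**Lemma 6.** Let $G$ be a graph of order $n$, not necessarily connected.

1. If $G$ is a forest, then $M(G)\le p_n$.
2. If $G$ has exactly one cycle, of length $a$, then $M(G)\le M(P_n^a)$.
3. If $G$ has exactly two cycles, of lengths $a$ and $b$, then $M(G)\le M(P_n^{a,b})$.

*Proof.* Adding edges between components does not decrease $M$, so we may assume $G$ is connected. If $G$ has no leaf, it is the comparison graph itself. Otherwise we apply (2) for $M$ and induct on $n$. This proves part 1.

In parts 2 and 3, the comparison sequence $f_n$ satisfies $f_n=(1-t)f_{n-1}+tf_{n-2}$. For part 3, this follows by averaging (5) over the four choices of sign. Extend $f_n$ by this recurrence to one index below its natural range. The induction then works provided $f_{n-2}$ also bounds $M(G-\ell-\ell')$ when the deletion destroys a cycle.

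In the natural range this follows from the preceding parts. Indeed, $P_m$ is a spanning subgraph of $P_m^a$, and both $P_m^a$ and $P_m^b$ are spanning subgraphs of $P_m^{a,b}$.

It remains to check the extra index. In part 2 the extra term is $f_{a-1}=p_{a-1}$, which suffices. In part 3, put $c_a=M(C_a)=(1-t)p_{a-1}+2tp_{a-2}$. Then
$$f_{a+b}=c_ac_b+tp_{a-1}p_{b-1},\qquad f_{a+b-1}=c_ap_{b-1}+p_{a-1}c_b-(1-t)p_{a-1}p_{b-1}.$$
Consequently
$$f_{a+b-2}=p_{a-1}p_{b-1}+4tp_{a-2}p_{b-2}=p_{a+b-2}+3tp_{a-2}p_{b-2}.$$
This is at least $M(P^a_{a+b-2})=M(P^b_{a+b-2})=p_{a+b-2}+tp_{a-2}p_{b-2}$, which suffices. ∎

### A convex bound

For **real** $a\ge6$, $b\ge3$ and $d\ge1$, write $A=A(q^a)$, $B=B(q^a)$ and $y=t^d$. Define $\Phi(a,b,d)>0$ by
$$(1+t)^6\Phi^2=(1+q^a)^2(1+t^b)\Big\{\big((1+2t)A+tyB\big)^2+t^b\big(A+(2+t)yB\big)^2\Big\},\tag{17}$$
and put $\psi(a,b,d)=J[\Phi(a,b,d)]$.

For fixed $q$, the right side of (17) is a polynomial in $q^a,t^b,t^d$ with nonnegative coefficients. A sum of exponentials of linear functions is log-convex, by Hölder's inequality. Hence **$\psi$ is convex, and it is decreasing in each variable.**

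**Lemma 7.** Let $G$ be a mixed graph of order $n$, with even cycle length $a$ and odd cycle length $b$. Put $d=n+1-a-b$.

1. If $n$ is odd, then $\varepsilon(G)\le\psi(a,b,d)$. The inequality is strict if $G\not\cong P_n^{a,b}$, and equality holds for $G=P_n^{6,b}$.
2. If $n$ is even, then $\varepsilon(G)\le\psi(a,b,d+3)$.

*Proof.* Let $C$ be the even cycle and $C'$ the odd one. In (3), $v$ is real and $w$ is imaginary. So
$$F(G)^2\le\big(M(G)+2q^aM(G-C)\big)^2+4t^b\big(M(G-C')+2q^aM(G-C-C')\big)^2,$$
with equality when $a=6$.

If $d=0$, then $G=P_n^{a,b}$. If $d\ge1$, Lemma 6 bounds the four values of $M$ by $M(P_n^{a,b})$, $M(P_{n-a}^b)$, $M(P_{n-b}^a)$ and $p_{n-a-b}$ respectively. These are their values for $P_n^{a,b}$. In both cases,
$$F(G)\le|U_d(q^a,iq^b)|.\tag{18}$$

If $G\not\cong P_n^{a,b}$, then $d\ge1$ and $G$ has a leaf. Both graphs have $\sum(\deg-2)=2$, but $\sum(\deg-2)^2$ is at least $4$ for $G$ and equals $2$ for $P_n^{a,b}$. Since $m_2=\binom{n+1}2-\sum\binom{\deg}2$, we get $m_2(G)<m_2(P_n^{a,b})$. The two graphs have the same $m_0$ and $m_1$, so (18) is strict for small $q$.

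By (5), $|U_d(q^a,iq^b)|$ is given by (17) with $y=-(-t)^d$. If $n$ is odd, then $d$ is odd, and part 1 follows.

If $n$ is even, then $y=-t^d$. We have $0\le B\le tA$, because $tA-B=2(t^2-q^a)$. Replacing $y$ by $t^{d+3}$ therefore increases the first square in (17). It also increases the second square, because
$$(2+t)t^d(1-t^3)B\le3t(1-t^3)A\le2A$$
implies $|A-(2+t)t^dB|\le A+(2+t)t^{d+3}B$. This proves part 2. ∎

### The extreme points

**Lemma 8.**

1. $\psi(a,3,1)<0.829$ for $a\ge12$.
2. $\psi(6,b,1)<0.844$ for $b\ge9$.
3. $\psi(6,3,9)<0.8457$.
4. $\psi(6,3,7)>0.8463$.

*Proof.* We have $\Phi(a,b,1)=|U_1(v,w)|$ with $v=q^a$ and $w=iq^b$, where
$$U_1(v,w)=(1+v)^2(1+w)^2+\frac{t(1-v^2)(1-w^2)}{(1+t)^2}.$$
Since $|1+w|^2=1-w^2=1+t^b$, the triangle inequality gives
$$\Phi(a,b,1)\le(1+v)^2(1+t^b)\,K\left(1-\frac{2tv}{(1+v)(1+3t+t^2)}\right).\tag{19}$$
Dropping the last factor gives $\psi(a,3,1)\le2j_6+j_3+J[K]<0.829$ for $a\ge12$. This is part 1.

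For part 2, take $v=t^3$. The identities
$$2-(2-t)(1+t^3)=t(1-t)(1+t-t^2),\qquad 5-(2-t)(1+3t+t^2)=(1-t)^2(3+t)$$
show that the fraction in (19) is at least $t^4(2-t)^2/5$. Moreover
$$\Lambda\big[t^4(2-t)^2/5\big]=\frac1{5\pi}\Big(\frac{128}{63}-\frac{160}{99}+\frac{48}{143}\Big)>0.0478.$$
Using $\log(1-s)\le-s$, we get $\psi(6,b,1)<J[W]+j_9-0.0478<0.844$ for $b\ge9$.

For parts 3 and 4, let $w=iq^3$. Then $|A(w)|^2=(1+t)^3K$, and $|B(w)/A(w)|=t$ by (11). Also $\operatorname{Re}\big(B(w)/A(w)\big)=t\kappa$, where
$$\kappa=\frac{1+t+t^2}{1+3t+t^2}=\frac35+\frac{2(1-t)^2}{5(1+3t+t^2)}.$$
With $s=\rho t^{d+1}\in(0,1)$, it follows that
$$\Phi(6,3,d)=\alpha\left(\frac{(1+t^3)K}{1+t}\right)^{1/2}(1+2\kappa s+s^2)^{1/2}.$$
Therefore
$$\psi(6,3,d)=J[\alpha]+\gamma+\tfrac12J[1+2\kappa s+s^2],\qquad \gamma:=\sqrt5-1-\frac4\pi\approx-0.037172.\tag{20}$$

For $s\ge0$, Taylor's formula gives
$$e^{5s/4}-\Big(1+\frac65s+s^2\Big)\ge s\Big(\frac1{20}-\frac7{32}s+\frac{125}{384}s^2\Big)\ge0,$$
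since the quadratic has negative discriminant. As $\kappa\le\frac35+\frac25(1-t)^2$, we obtain
$$\tfrac12\log(1+2\kappa s+s^2)\le\Big(\frac58+\frac25(1-t)^2\Big)s.$$
For $d=9$ we have $s\le t^{11}$. So the last term in (20) is at most
$$\frac1\pi\left(\frac58\cdot\frac{88}{483}+\frac25\Big(\frac{88}{483}-\frac{192}{575}+\frac{104}{675}\Big)\right)<0.03655.$$
By Lemma 3, $\psi(6,3,9)<0.8463-0.03717+0.03655<0.8457$.

For the lower bound, note that $e^{1.16}<3.2$. For $0\le s\le1$, the power series of the exponential gives
$$e^{1.16s}\le1+1.16s+1.04s^2\le1+1.2s+s^2\le1+2\kappa s+s^2.$$
For $d=7$ we have $s\ge t^{19/2}$. So the last term in (20) is at least $0.58\cdot\frac{76}{360\pi}>0.03897$. By Lemma 3, $\psi(6,3,7)>0.8446-0.03718+0.03897>0.8463$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** If $G$ is not mixed, Proposition 5 gives $\varepsilon(G)<0.8327$.

Suppose $G$ is mixed. Since $n=14$ or $n\ge16$, Lemma 7 gives $\varepsilon(G)\le\psi(a,b,d')$ for a point with
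$$a\ge6,\qquad b\ge3,\qquad d'\ge1,\qquad a+b+d'\ge18.$$
By monotonicity we may decrease the coordinates, within these constraints, until their sum is $18$. The point then lies in the triangle with vertices $(14,3,1)$, $(6,11,1)$ and $(6,3,9)$. Convexity and Lemma 8 give $\varepsilon(G)<0.8457$.

By Lemma 3, $\varepsilon(P_n^{6,6})\ge\tau>0.846$. For even $n$, equation (8) gives the stronger bound $\varepsilon(P_n^{6,6})>2J[\alpha]-j_1>0.962$, which yields the gap of $0.11$. ∎

**Proof of Theorem 1, part 2.** Combine Theorem 2 with Theorem A(2). ∎

**Proof of Theorem 1, part 3.** By Lemmas 7 and 8,
$$\varepsilon(P_{15}^{6,3})=\psi(6,3,7)>0.8463.$$
Let $G$ be any other bicyclic graph of order $15$.

If $G$ is bipartite, then $\varepsilon(G)\le\varepsilon(P_{15}^{6,6})<0.8461$ by Theorem A(2) and Lemma 3. If $G$ is neither bipartite nor mixed, then $\varepsilon(G)<0.8327$ by Proposition 5.

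If $G$ is mixed, its parameters $(a,b,d)$ lie in the triangle with vertices $(12,3,1)$, $(6,9,1)$ and $(6,3,7)$. By convexity and Lemma 8, $\psi$ attains its maximum on this triangle only at $(6,3,7)$. At that point the inequality of Lemma 7(1) is strict, since $G\not\cong P_{15}^{6,3}$. Hence $\varepsilon(G)<\varepsilon(P_{15}^{6,3})$. ∎

**Proof of Theorem 1, part 1.** By Theorem A(1), we may assume that the cycle $C$ of $G$ has odd length $b$. By Lemma 6,
$$F(G)^2=M(G)^2+4t^bM(G-C)^2\le F(P_n^b)^2 .$$
By (4), with $d=n+1-b$ and $y=-(-t)^d$,
$$(1+t)^4F(P_n^b)^2=(1+t^b)\big\{(1+2t+ty)^2+t^b(1+(2+t)y)^2\big\}.$$
If $n$ is even, replacing $y=-t^d$ by $t^{d+1}$ does not decrease this expression, because $(2+t)(1-t)\le2$. So in all cases we may take $y=t^{d'}$ with $d'\ge1$ and $b+d'\ge18$.

Monotonicity and convexity, as before, reduce the bound to $(b,d')=(17,1)$ or $(3,15)$. The first point gives $j_{17}<0.031$. The second gives
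$$\gamma+\tfrac12J[1+2\kappa t^{16}+t^{32}]\le\gamma+j_{16}<0 .$$
So $\varepsilon(G)<0.031$. On the other hand, (7) and Lemma 3 give
$$\varepsilon(P_n^6)\ge J[\alpha]-j_1+j_{13}^->0.037\qquad(n\ge16).\qquad\blacksquare$$
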